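# Self-avoiding polygons counted by area and perimeter satisfy neither a $q$-algebraic nor a linear catalytic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Airy limit laws for the area of lattice polygons have been derived from two kinds of functional equations with a $q$-shift: algebraic ones, and linear ones with a catalytic variable. We prove that the area and perimeter generating function of square lattice self-avoiding polygons, rooted or not, satisfies an equation of neither kind. This refutes a suggestion of Richard, Guttmann and Jensen. Whenever $q$ is neither zero nor a root of unity, all $q$-shifts and derivatives of this series in the perimeter variable are in fact algebraically independent. The same holds for column convex polygons, for polyominoes, and for the free energy of the square lattice Ising model in a magnetic field. The main tool is an expansion of the coefficients to all orders in the inflated regime, valid over any complete valued field of characteristic zero.

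## 1 Introduction

Let $G(x,q)$ count a class of lattice polygons by half-perimeter and area. Duchon [5] and Richard [15] showed that the Airy law for the area, at large fixed perimeter, is a generic consequence of a *$q$-algebraic* equation
$$P\big(x,q,G(x,q),G(qx,q),\dots,G(q^kx,q)\big)=0,\tag{1.1}$$
where $P$ is a non-zero polynomial. Schwerdtfeger [17] obtained the same law from *linear equations with a catalytic variable*. This allowed him to treat column convex polygons, for which the route through (1.1) had not succeeded.

The class behind much of this work is that of all self-avoiding polygons. Richard, Guttmann and Jensen [16] conjectured the Airy law for it, see also Cardy [3]. They suggested that the generating function of rooted self-avoiding polygons satisfies an equation (1.1), which would explain the law. The negative results of Guttmann and Enting [7] and Rechnitzer [14] require separate variables for horizontal and vertical edges, and give no information once these are identified. We are not aware of an earlier proof excluding (1.1), or a catalytic equation, for the ordinary isotropic series.

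We exclude both. Consider first (1.1). For $|q|>1$ the dominant polygons are rectangles with rounded corners, as shown by Prellberg and Owczarek [13]. The corrections come from independent defects along the sides, and the largest of them add up to an exponential. A polynomial equation for $G$ forces a linear relation among $q$-shifts of that exponential, which is impossible. Every $q\neq0$ that is not a root of unity satisfies $|q|>1$ for *some* absolute value, so the argument also covers the physical range $0<q<1$. Catalytic equations are excluded at the opposite extreme, by means of the polygons of least area.

**Remark.** Several ingredients are borrowed. Duplication of columns is the device of [14]. Linearising an equation along a divergent solution is classical, see [1] for the $q$-difference case. Meromorphy of solutions of catalytic equations is familiar from [2], and our Lemma 7.2 is a weak relative of a bound of Madras [9].

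## 2 Statement of results

A *polyomino* is a finite, non-empty, edge-connected set of cells of the square lattice. If it has $2m$ horizontal and $2l$ vertical boundary edges, its half-perimeter is $n=m+l$. Its area is denoted by $a$. We consider four families of weighted *figures*, all taken up to translation.

- **(C)** Column convex polyominoes, with weight $w=1$.
- **(S)** Polyominoes bounded by a simple closed curve, that is, self-avoiding polygons, with $w=1$.
- **(P)** All polyominoes, with $w=1$.
- **(I)** Ising clusters. Call two polyominoes incompatible if they share a cell or an edge. A cluster is a finite multiset of polyominoes whose incompatibility graph is connected. Its weight is $w=\varphi/\prod(\text{multiplicities})!$, where $\varphi$ is the sum of $(-1)^{\#\text{edges}}$ over the connected spanning subgraphs. The parameters $m,l,a$ are summed over the members.

For each family put
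$$G(x,q)=\sum w\,x^{n}q^{a}=\sum_n p_n(q)x^n,\qquad \vartheta=x\frac{\partial}{\partial x}.$$
Rooted polygons are counted by $2\vartheta G$. In case (I), $G$ is the low temperature series of the Ising free energy per site with coupling $J$ and field $h$, where $x=e^{-4J}$ and $q=e^{-2h}$; see [6, Chapter 5].

**Theorem 2.1.** *Let $q\in\mathbb C\setminus\{0\}$ not be a root of unity. For each of the four families, the power series*
$$(\vartheta^dG)(q^\nu x,q),\qquad d\ge0,\ \nu\in\mathbb Z,$$
*are algebraically independent over $\mathbb C(x)$. If no integer power of $q$ equals $2$, this holds for the four families jointly.*

**Remark.** *i)* In particular neither rooted nor unrooted self-avoiding polygons satisfy (1.1). Nor do column convex polygons, so the catalytic variable in [17] cannot be traded for such an equation.

*ii)* Roots of unity have to be excluded. At $q=1$ and $q=-1$ the Ising free energy is given by the formulas of Onsager [11] and of Lee and Yang [8], and it satisfies a linear differential equation. The theorem applies to every non-zero real field.

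*iii)* Without shifts, the statement can be deduced from the growth of $p_n(q)$ and the theorems of Maillet [10] and of Sibuya and Sperber [18]. Growth alone cannot exclude (1.1), whose solutions may grow at the same rate.

**Theorem 2.2.** *For each of the four families, $G(x,q)$ satisfies no algebraic partial differential equation in $x$ and $q$.*

For the next result, $q$ is an indeterminate. For $\alpha\in\mathbb Q(q)$ write $\nabla_\alpha F(u)=(F(u)-F(\alpha))/(u-\alpha)$.

**Definition.** A *linear catalytic system* is an equation
$$F(u)=W(x,u)+x\sum_{j}S_j(x,u)\,(L_jF)(u)\tag{2.1}$$
for a finite vector $F$ with entries in $\mathbb Q(q)[u][[x]]$, subject to the following conditions.

- The sum is finite. Each $L_jF$ is either $(\nabla_{\alpha_1}\cdots\nabla_{\alpha_r}F)(qu)$ or a constant $(\nabla_{\alpha_1}\cdots\nabla_{\alpha_r}F)(\alpha)$, with $r\ge0$.
- The entries of $W$ and of the $S_j$ are polynomials in $x,u$ over $\mathbb Q(q)$, divided by a polynomial $\Delta$ with $\Delta(0,u)=\Delta(x,0)=1$.

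A series is *catalytic* if it is a rational function, over $\mathbb Q(x,q)$, of entries of constants $(\nabla_{\alpha_1}\cdots\nabla_{\alpha_r}F)(\alpha)$ of such a system.

Both applications in [17] have this form. Lattice paths use $\nabla_0$, and column convex polygons use $\nabla_1$ with $\Delta=(1-xqu)^2$.

**Theorem 2.3.** *For self-avoiding polygons, none of the series $\vartheta^dG$, $d\ge0$, is catalytic.*

### The inflated expansion

Let $K$ be a field of characteristic zero, complete for an absolute value. Let $q\in K$ with $|q|>1$, and put $Q=1/q$ and $(Q)_k=\prod_{i=1}^k(1-Q^i)$. Set
$$R_N=\sum_{i\in\mathbb Z}q^{i(N-i)}.$$
The quotient $R_N/q^{\lfloor N^2/4\rfloor}$ depends only on the parity of $N$, and it is non-zero by Jacobi's triple product identity. Shifting $i$ gives
$$R_{N+2\nu}=q^{\nu N+\nu^2}R_N.\tag{2.2}$$

Let each $\Pi_j(n)$ be a polynomial on even $n$ and a polynomial on odd $n$. We say that a series $\sum F_nx^n$ *has the expansion* $\sum_{j\ge j_0}R_{n-j}\Pi_j(n)$ if, for every $\eta>0$, all sufficiently long partial sums differ from $F_n$ by $O(\eta^n|q|^{n^2/4})$.

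**Theorem 2.4.** *For each family, $G$ has an expansion $\sum_{j\ge0}R_{n-j}\Pi_j(n)$ with $\deg\Pi_j\le j$. The coefficient $e_j$ of $n^j$ in $\Pi_j$ does not depend on the parity of $n$, and*
$$\sum_je_js^j=(Q)_\infty^{-4}\,E(s).$$
*In cases (S), (P), (I) we have $E(s)=\exp(-2s+\beta s^2/4)$ with $\beta=0$, $Q$, $Q-q$, respectively. In case (C), $E(s)$ is $e^{-s}$ times a polynomial with constant term $1$.*

For (S) and real $q>1$, the term $j=0$ is the result of [13].

## 3 The fundamental rational function

In Sections 3 to 5, $K$ and $q$ are as in Theorem 2.4. The letter $C$ denotes constants depending only on $K$ and $q$.

A *column* $c$ of a figure records the intersection of each member with one lattice column. Let $r(c)$ be the total number of vertical intervals in it, and $h(c)$ their total length. Then
$$m=\sum_c r(c),\qquad a=\sum_c h(c),\qquad h(c)\le l.$$
The vertical boundary edges correspond to the cells that a member gains or loses from one column to the next. Call $c$ *plain* if $r(c)=1$. Its *depth* is then $l-h(c)$.

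A figure is *reduced* if no two consecutive columns are equal. It then has fewer than $2l$ columns. Repeating a column, or deleting a repetition, preserves the family, the weight and $l$. Let $p_{m,l}$ be the sum of $wq^a$ over the figures with given $m$ and $l$, and put $Z(m,l)=Q^{ml}p_{m,l}$. Then
$$\Phi_l(t):=\sum_mZ(m,l)t^m=\sum_{\text{reduced}}w\prod_c\frac{f_c}{1-f_c},\qquad f_c=t^{r(c)}q^{h(c)-r(c)l}.\tag{3.1}$$
The sum on the right is finite. A plain column of depth $k$ has $f_c=Q^kt$. Everything in this section also holds with rows in place of columns.

**Lemma 3.1.** *A reduced figure has at most $k+1$ plain columns of depth $k$.*

*Proof.* Let these columns be $c_0,\dots,c_s$, from left to right. They have height $H=l-k$. At least $H$ vertical edges lie to the left of $c_0$, and at least $H$ to the right of $c_s$. Between $c_i$ and $c_{i+1}$ there is at least one, because the figure is reduced. Gains and losses there are equal in number, so there are at least two. Hence $2l\ge2H+2s$. ∎

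Put
$$A_J(t)=\prod_{k<J}(1-Q^kt)^{k+1},\qquad \Big\|\sum b_mt^m\Big\|_\rho=\sum|b_m|\rho^m.$$

**Lemma 3.2.** *Let $\rho=|q|^{J-1/2}$. Then $\|A_J\Phi_l\|_\rho\le C^l$ for $l\ge l_0(J)$, where $C$ does not depend on $J$.*

*Proof.* Consider one reduced figure, and let $M$ be the number of intervals in its non-plain columns. By Lemma 3.1, $A_J$ cancels the denominators of the plain columns of depth less than $J$. It leaves a polynomial whose norm is bounded independently of $l$. The other plain columns have $\|f_c\|_\rho\le|Q|^{1/2}$. For large $l$, a column with $r\ge2$ intervals has
$$\|f_c\|_\rho\le\rho^r|Q|^{(r-1)l}\le|Q|^{rl/4}.$$
So the figure contributes at most $|w|\,C^l|Q|^{Ml/4}$. It therefore suffices to show that the sum of $|w|$ over the reduced figures with given $l$ and $M$ is at most $C^ll^{CM}$.

A figure has at most $l$ members and occupies at most $l$ consecutive rows. Number the members in order of appearance, and describe the figure from left to right.

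- The sequence of the numbers $r(c)$ can be chosen in at most $C^l2^M$ ways.
- At most $2M+1$ intervals lie in the first column, in a non-plain column, or directly after a non-plain column. Each is specified, together with its member, in at most $l^3$ ways.
- A plain column following a plain column shares a row with it, by connectedness. It is specified by the displacements of its two ends and by whether a new member begins. The absolute values of all these displacements add up to at most $2l$. This gives at most $C^l$ choices in total.

It remains to bound $w$ in case (I). The ordinary absolute value of the integer $\varphi$ is at most the number of spanning trees of the incompatibility graph, by the tree-graph inequality. That number is at most the product of the positive degrees. At most $3M$ members meet a non-plain column or a neighbour of one, and every other member has degree at most $2$. Also $|1/i!|\le C^i$ for any absolute value. Hence $|w|\le C^ll^{3M}$. ∎

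**Lemma 3.3.** *Let $\rho>0$ differ from all $|q|^k$, and let $\Phi\in K[[t]]$ satisfy $\|A_J\Phi\|_\rho\le B$. Then*
$$[t^m]\Phi=\sum_{k<J,\ |q|^k<\rho}Q^{km}P_k(m)+O(B\rho^{-m}),$$
*with polynomials $P_k$ of degree at most $k$. The implied constant depends only on $q,J,\rho$.*

*Proof.* If $|q|^k>\rho$, division by $1-Q^kt$ is bounded for the norm $\|\cdot\|_\rho$. If $|q|^k<\rho$, the map $f\mapsto(f-f(q^k))/(1-Q^kt)$ is bounded. Removing the factors of $A_J$ one at a time, we write $\Phi$ as the sum of its principal parts at the points $q^k$ with $|q|^k<\rho$ and a series of norm $O(B)$. ∎

For $l>2k$, the non-plain columns have no pole at $t=q^k$. Let $Q^{km}P_{l,k}(m)$ be the coefficient of $t^m$ in the principal part of $\Phi_l$ at that point. The three lemmas give $\deg P_{l,k}\le k$ and, for $l\ge l_0(J)$ and all $m$,
$$Z(m,l)=\sum_{k<J}Q^{km}P_{l,k}(m)+O\big(C^l|Q|^{(J-1/2)m}\big).\tag{3.2}$$

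## 4 Poles of maximal order

A *cap* of height $H$ is a finite, possibly empty, weakly decreasing chain of non-empty proper subsets of $\{1,\dots,H\}$. In case (C) the subsets must be intervals. Give a subset with $h$ elements and $r$ maximal intervals the weight $q^{h-rH}$. The weight of a cap is the product of these weights. Let $\kappa(H)$ be the total weight of all caps.

**Lemma 4.1.** *Let $l>2k$ and $H=l-k\ge3$. The coefficient of $m^k$ in $P_{l,k}$ is $\kappa(H)^2\gamma(H)^k/k!$, where*
$$\gamma(H)=\begin{cases}-2&\text{for (C), (S)},\\[2pt] -2+\dfrac{H-2}{q^{H+1}-1}&\text{for (P)},\\[8pt] -2+\dfrac{H-2}{q^{H+1}-1}-\dfrac{H+2}{q^{H-1}-1}&\text{for (I)}.\end{cases}$$

*Proof.* Only reduced figures with exactly $k+1$ plain columns $c_0,\dots,c_k$ of depth $k$ contribute. These columns produce the factor $m^k/k!$. All other columns are evaluated at $t=q^k$, where $f_c=q^{h(c)-r(c)H}$.

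For these figures, equality holds throughout the proof of Lemma 3.1. Exactly $H$ vertical edges lie to the left of $c_0$. So each row of $c_0$ extends to the left as one segment, and there are no other cells on that side. The columns there form a strictly decreasing chain of subsets of $c_0$. Expanding $f_c/(1-f_c)$ as a geometric series shows that they contribute $\kappa(H)$. The same holds to the right of $c_k$.

Between $c_i$ and $c_{i+1}$ exactly one cell is gained and one is lost. As $H\ge3$, both columns belong to the same member $B$. There is at most one column between them, and the possibilities are the following.

1. *A bump or a dent of unit height, at the top or at the bottom.* The intermediate column has $f_c=q$ or $f_c=Q$. Each of the two sides contributes
$$\frac q{1-q}+\frac Q{1-Q}=-1.$$
2. *A shift of the interval by one row, up or down.* The gain and the loss may be simultaneous or come in either order. Each direction contributes
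$$1+\frac q{1-q}+\frac Q{1-Q}=0.$$
3. *A hole in one of the $H-2$ inner rows*, in cases (P) and (I). Here $f_c=q^{-H-1}$.
4. *A further member of unit height*, in case (I). It must be incompatible with $B$, which leaves $H+2$ rows, and $f_c=q^{1-H}$. It is a leaf of the incompatibility graph and multiplies $w$ by $-1$.

The two ends and the $k$ transitions can be chosen independently within the family. Each transition contributes $\gamma(H)$. ∎

**Lemma 4.2.** *In all cases $\kappa(H)\to(Q)_\infty^{-2}$ as $H\to\infty$. In case (C),*
$$\sum_{H\ge1}\kappa(H)z^{H-1}=\frac1{1-z}\prod_{i\ge1}\frac1{(1-zQ^i)^2}.\tag{4.1}$$

*Proof.* A chain of intervals is a pair of partitions, which record the cells missing at the top and at the bottom. If their largest parts are $b$ and $b'$, the only constraint is $b+b'<H$. Such chains therefore have total weight
$$\sum_{b+b'<H}\frac{Q^{b+b'}}{(Q)_b(Q)_{b'}}.$$
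Euler's identity gives (4.1), and the limit in case (C).

A general cap is determined by its chain of intervals and the multiset of its other members. The absolute weights of the chains of intervals have a sum bounded independently of $H$. The absolute weights of the subsets that are not intervals add up to at most $\sum_{r\ge2}H^{2r}|Q|^{(r-1)H}$, which tends to $0$. So the caps containing such a subset do not affect the limit. ∎

## 5 Proof of Theorem 2.4

**Expansion in the second variable.** Write $A_J(t)=\sum_i\alpha_it^i$. Lemma 3.2 for rows gives
$$\sum_i\alpha_iZ(m,l-i)=O\big(C^m|Q|^{(J-1/2)l}\big)$$
for large $m$. Insert (3.2), with $l\le m\le l+\deg A_J$. We obtain
$$\sum_{k<J}Q^{km}\sum_i\alpha_iP_{l-i,k}(m)=O\big((C|Q|^{J-1/2})^l\big).$$

As a function of $m$, the left side is an exponential polynomial that is determined by $\deg A_J$ consecutive values. Recovering the coefficients of its $k$th polynomial from these values costs a factor $O(l^k|q|^{kl})$. So every coefficient $f(l)$ of $P_{l,k}$ satisfies
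$$\sum_i\alpha_if(l-i)=O\big((2C|Q|^{J-k-1/2})^l\big).$$

Now $f$ does not depend on $J$, and $J$ is arbitrary. Lemma 3.3, applied to $\sum_lf(l)t^l$, therefore yields a complete asymptotic expansion
$$P_{l,k}(m)\sim\sum_{k'\ge0}Q^{k'l}P_{k,k'}(m,l),$$
valid coefficientwise in $m$. Here $P_{k,k'}$ is a polynomial of degree at most $k$ in $m$ and at most $k'$ in $l$. Combining this with (3.2), for every $\eta>0$ and all large $J$,
$$Z(m,l)=\sum_{k+k'<J}Q^{km+k'l}P_{k,k'}(m,l)+O(\eta^{m+l})\qquad(l/2\le m\le2l).\tag{5.1}$$
Difference operators in $m$ and $l$ isolate the individual terms, so the polynomials in (5.1) are unique.

**The terms of top degree.** Write the coefficient of $m^kl^{k'}$ in $P_{k,k'}$ as $q^{kk'}\pi_{k,k'}$, and put $\pi(s,t)=\sum\pi_{k,k'}s^kt^{k'}$.

Suppose that $g(H)\sim\sum_{k'}Q^{k'H}g_{k'}(H)$ with $\deg g_{k'}\le k'$. Define its *top part* as
$$\hat g(t)=\sum_{k'}\big([H^{k'}]g_{k'}\big)t^{k'}.$$
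Top parts are multiplicative. By Lemma 4.1, $\hat\gamma(t)=-2+\beta t$, where $\beta=0$ in case (C). The top part of $\kappa(H)^2=P_{H,0}$ is $\pi(0,t)$. For $H=l-k$ we have $Q^{k'H}=q^{kk'}Q^{k'l}$, so Lemma 4.1 gives
$$\pi(s,t)=\pi(0,t)\exp\big(s(-2+\beta t)\big).$$
By Lemma 4.2, $\pi(0,0)=(Q)_\infty^{-4}$.

The families (S), (P), (I) are invariant under exchange of the axes. By uniqueness in (5.1), $\pi$ is symmetric for them, and hence
$$\pi(s,t)=(Q)_\infty^{-4}\exp(-2s-2t+\beta st).$$
In case (C), the poles in (4.1) have order at most two. The polynomials in the expansion of $\kappa(H)^2$ then have degree at most two, so $\pi(0,t)$ is a polynomial.

**Summation.** We have $p_n=\sum_{m+l=n}q^{ml}Z(m,l)$. A figure of half-perimeter $n$ is described by $2n$ labelled edges in an $n\times n$ box, so the absolute weights of these figures add up to at most $n^{Cn}$. Outside the range of (5.1) we have $a\le ml\le2n^2/9$. That part of the sum is therefore negligible.

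Inside the range we insert (5.1). Each resulting sum can be extended to all $m\in\mathbb Z$, again with a negligible error. For $j=k+k'$,
$$q^{ml}Q^{km+k'l}q^{kk'}=q^{(m-k')(l-k)},\qquad (m-k')+(l-k)=n-j.$$
The moments
$$R_N^{-1}\sum_iq^{i(N-i)}(i-N/2)^e,\qquad e\ge0,$$
depend only on the parity of $N$. So the term $(k,k')$ contributes $R_{n-j}$ times a polynomial on each parity class. This polynomial has degree at most $j$, and its coefficient of $n^j$ is $2^{-j}\pi_{k,k'}$. Thus $\sum_j e_js^j=\pi(s/2,s/2)$, as claimed. ∎

## 6 Linearisation: proofs of Theorems 2.1 and 2.2

Denote the expansion of a series $F$ by $[F]$. Expansions are unique. Indeed, $|R_{n-j}/R_n|$ is of order $|q|^{-jn/2}$, and a non-zero polynomial stays away from zero along infinitely many integers of a given parity.

A series $b=\sum b_ix^i$ acts on expansions by
$$(b\cdot\Psi)(n)=\sum_ib_i\Psi(n-i).$$
Only finitely many $i$ contribute to each $R_{n-j}$, so this makes the expansions a $K[[x]]$-module.

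**Lemma 6.1.** *The series that have an expansion form a ring, closed under $\vartheta$ and under $x\mapsto q^{\pm1}x$. Polynomials have expansion $0$, and*
$$[FF']=F\cdot[F']+F'\cdot[F].$$

*Proof.* Closure under $\vartheta$ is clear, and closure under the shifts follows from (2.2). The coefficients of $F$ and $F'$ are $O(B^n|q|^{n^2/4})$ for some $B\ge1$. In $\sum_iF_iF'_{n-i}$, the terms with $I\le i\le n-I$ therefore add up to
$$O\big(nB^n|q|^{n^2/4-I(n-I)/2}\big).$$
For large $I$ this is $O(\eta^n|q|^{n^2/4})$. The terms with $i<I$ and with $i>n-I$ give the two stated sums. ∎

Suppose that series $F_1,\dots,F_N$ have expansions and are algebraically dependent over $K(x)$. Choose a relation $P(x,F_1,\dots,F_N)=0$ of least total degree in the $F_i$, and let $b_i$ be the value of $\partial P/\partial F_i$. By minimality, not all $b_i$ vanish. Lemma 6.1 gives
$$\sum_ib_i\cdot[F_i]=0.\tag{6.1}$$

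*Proof of Theorem 2.1.* All series in question have coefficients in $\mathbb Q(q)$. By linear algebra, a relation over $\mathbb C(x)$ yields one over $\mathbb Q(q)(x)$.

The field $\mathbb Q(q)$ has an absolute value with $|q|>1$. This is clear for transcendental $q$. For algebraic $q$ it is Kronecker's theorem: a non-zero algebraic number all of whose absolute values are at most $1$ is a root of unity. Let $K$ be the completion.

Say that an expansion $\sum_jR_{n-j}\Pi_j(n)$ has *order* $\omega$ and *symbol* $S(s)\in K[[s]]$ if, for all $j$ and both parities of $n$,
$$\deg\Pi_j\le j-\omega,\qquad [n^{j-\omega}]\Pi_j=[s^{j-\omega}]S.$$
By Theorem 2.4, $[G]$ has order $0$ and symbol $(Q)_\infty^{-4}E(s)$. The basic operations act as follows.

- The operator $\vartheta$ lowers the order by $1$ and multiplies the symbol by $s$.
- A series $b_vx^v+b_{v+1}x^{v+1}+\cdots$ raises the order by $v$ and multiplies the symbol by $b_v$.
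- By (2.2), $q^{\nu n}R_{n-j}=q^{\nu j-\nu^2}R_{n-j+2\nu}$. So the expansion of $G(q^\nu x)$ has order $-2\nu$ and symbol $q^{-\nu^2}(Q)_\infty^{-4}E(q^\nu s)$.

Apply (6.1) to finitely many of the series $(\vartheta^dG)(q^\nu x)$. Each non-zero term has a symbol that is a non-zero multiple of $s^dE(q^\nu s)$. The symbols of the terms of least order must add up to zero. This gives a non-trivial linear relation
$$\sum_{d,\nu}\lambda_{d,\nu}\,s^dE(q^\nu s)=0.$$

Each $E(q^\nu s)$ is a non-zero polynomial times the exponential of a polynomial without constant term. The exponents are distinct for distinct $\nu$, because their linear terms are $-2q^\nu s$, or $-q^\nu s$ in case (C). Exponentials of distinct polynomials without constant term are linearly independent over $K[s]$, as one sees by dividing by one of them and differentiating. This is a contradiction.

For the joint statement, the values $\beta=0$, $Q$, $Q-q$ are distinct. The linear terms for (C) differ from all the others unless a power of $q$ equals $2$. So all exponents are again distinct, and the same argument applies. ∎

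*Proof of Theorem 2.2.* We may assume that the equation has rational coefficients. Take $K=\mathbb Q((Q))$ and $D=q\,\partial/\partial q$. Then $|Df|\le|f|$ on $K$, and $DR_N/R_N-N^2/4$ depends only on the parity of $N$. Hence $D$ acts termwise on expansions.

Choose the equation of least degree. As in (6.1), we get
$$\sum_{d,e} b_{d,e}\cdot[\vartheta^dD^eG]=0,$$
with $b_{d,e}\in\mathbb Q[q][[x]]$ not all zero. Let $x^v$ be the lowest power of $x$ occurring in these series, and let $\lambda_{d,e}\in\mathbb Q[q]$ be its coefficient in $b_{d,e}$. The term $R_{n-v}$, for even $N=n-v$, gives
$$\sum_{d,e}\lambda_{d,e}N^d\,(D+N^2/4)^e\,c(Q)=0,\qquad c(Q)=(Q)_\infty^{-4}\sum_{i\in\mathbb Z}Q^{i^2}.$$
For a suitable $N$ this is a non-trivial linear differential equation for $c$ with polynomial coefficients.

However, $c$ has integer coefficients and radius of convergence $1$. It grows faster than any power of $1/(1-Q)$ as $Q\uparrow1$, so it is not rational. By the Pólya–Carlson theorem [4], the unit circle is a natural boundary of $c$. This is incompatible with a linear differential equation. ∎

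## 7 Thin polygons and proof of Theorem 2.3

In this section $K=\mathbb Q((q))$, with $|q|<1$. Let $\mathcal A$ be the algebra of power series in $x$ that converge on $|x|\le1/|q|$.

**Lemma 7.1.** *Every catalytic series is a quotient of two elements of $\mathcal A$.*

*Proof.* Choose $\varrho\ge1$ that bounds $|\alpha|$ for all points $\alpha$ involved. Let $\mathcal B$ be the algebra of series in $x,u$ that converge on $|x|\le1/|q|$, $|u|\le\varrho$, with the Gauss norm. The operator $\nabla_\alpha$ and evaluation at $\alpha$ are bounded on $\mathcal B$. Since $\Delta(x,0)=1$, the product
$$\Lambda(u)=\prod_{k\ge0}\Delta(x,q^ku)$$
converges in $\mathcal B$. Put $V=\Lambda F$.

We have
$$\Lambda\nabla_\alpha F=\nabla_\alpha(\Lambda F)-F(\alpha)\nabla_\alpha\Lambda.$$
Let $g_1,\dots,g_N$ be the entries of all constants that occur in (2.1) or in the given series, or that arise on iterating this identity. Then $\Lambda\nabla_{\alpha_1}\cdots\nabla_{\alpha_r}F$ equals $\nabla_{\alpha_1}\cdots\nabla_{\alpha_r}V$ plus a combination, with coefficients in $\mathcal B$, of constants involving fewer than $r$ divided differences. Evaluating at $\alpha$ expresses each $\Lambda(\alpha)g_i$ through a bounded functional of $V$ and constants of lower order.

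Multiply (2.1) by $\Lambda(u)=\Delta(x,u)\Lambda(qu)$. We obtain
$$V=b+x\mathcal KV+x\sum_ib_ig_i,$$
where $b$ and the $b_i$ have entries in $\mathcal B$. Here $\mathcal KV$ is a sum of terms $(\nabla_{\alpha_1}\cdots\nabla_{\alpha_r}V)(qu)$ with polynomial coefficients.

Split off the first $M$ Taylor coefficients in $u$ of each of these terms. The remaining operator $\mathcal K_1$ has norm $O(|q|^M)$. For large $M$, the Neumann series of $1-x\mathcal K_1$ converges both in norm and $x$-adically. It expresses $V$ as an affine function of the $g_i$ and the finitely many Taylor coefficients just split off.

Substitute this expression into the equations that define those unknowns. The result is a square linear system with coefficients in $\mathcal A$. At $x=0$ we have $\Lambda=1$, and the matrix is triangular with unit diagonal. Its determinant is therefore non-zero, and Cramer's rule finishes the proof. ∎

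Every polyomino satisfies $a\ge n-1$, with equality exactly when its cells are joined in a tree. Call a self-avoiding polygon *thin* if equality holds. Let $T(y)=\sum y^a$ be the generating function of thin polygons.

**Lemma 7.2.** *$T$ is not rational.*

*Proof.* The *entry* of a polygon is the lowest cell of its first column. Its *exit* is the highest cell of its last column. Multiply two thin polygons by placing the entry of the second directly to the right of the exit of the first. The product is thin. Whether a polygon splits along a given vertical line depends only on the two adjacent columns, so factorisation into primes is unique. Hence $T=I/(1-I)$, where $I$ counts the primes.

Suppose that $T$ is rational. Its radius of convergence $y_c\in(0,1]$ is then a pole. It follows that $I(y_c)=1$ and $0<I'(y_c)<\infty$, so the pole is simple. The weights $y_c^a$ define a probability law on primes with finite mean area.

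Multiply a sequence of independent primes with this law, with the entry at the origin. By the law of large numbers there is a vector $v$, with positive first coordinate, such that almost surely the $k$th prime lies within $o(k)$ of $kv$. The area of the first $k$ primes is almost surely asymptotic to a constant times $k$.

Take a second, independent sequence and rotate it by a quarter turn. It follows the direction $iv$. Move the two entries to $(L,0)$ and $(0,L)$. The vectors $(1,-1)$, $v$ and $-iv$ lie in an open half-plane. Hence, for a large fixed $L$, the two sequences do not touch with probability at least $1/2$. Join them by the corridor of cells $(j,0)$ and $(0,j)$, $0\le j<L$. If they do not touch, then for any $k,k'\in[N,2N]$ the corridor and the first $k$ and $k'$ primes form a thin polygon $U$.

Require in addition that the laws of large numbers above hold with errors $o(N)$ for the first $2N$ primes of both sequences. For large $N$, the total probability is still at least $1/3$. On this event:

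- $U$ has area $O(N)$.
- The minima over $U$ of the scalar products with $v$ and with $iv$ locate the corner of the corridor up to $o(N)$.
- Only $o(N)$ cells of $U$ lie that close to the corner.
- The corner determines both products of primes.

So each polygon $U$ arises in only $o(N)$ ways. The pairs of products used, summed over $k$ and $k'$, have total $y_c$-weight at least $N^2/3$. Therefore
$$\frac1N\,T\big(y_c(1-1/N)\big)\longrightarrow\infty.$$
This contradicts the simplicity of the pole. ∎

*Proof of Theorem 2.3.* Suppose that $\vartheta^dG$ is catalytic, and put $x=y/q$. The series $q\,(\vartheta^dG)(y/q,q)$ lies in $\mathbb Z[q][[y]]$. Its reduction modulo $q$ is $(y\,d/dy)^d(yT)$.

By Lemma 7.1, it is a quotient of two series that converge on $|y|\le1$. Normalise the denominator to have Gauss norm $1$. The numerator then has norm at most $1$. Both reduce modulo $q$ to polynomials, and the reduced denominator is non-zero. So $(y\,d/dy)^d(yT)$ is rational.

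By a theorem of Pólya [12], a power series with integer coefficients and rational derivative is itself rational. Applying this $d$ times shows that $T$ is rational, contrary to Lemma 7.2. ∎

## 8 Conclusion

The area and perimeter generating function of self-avoiding polygons satisfies no $q$-algebraic equation, no algebraic partial differential equation and no linear catalytic system. The conjectured Airy law for these polygons therefore cannot be obtained from either of the two kinds of equation discussed in the introduction. Column convex polygons separate the two kinds: their series is catalytic but not $q$-algebraic.

We have not proved the Airy law itself, and we have not shown that the perimeter series $G(x,1)$ is transcendental. At a root of unity no absolute value has $|q|>1$, and the Ising model shows that the conclusion of Theorem 2.1 can fail there. Non-linear catalytic equations are not excluded either.
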